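\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Gen}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}

\title[Invariant volume forms for circle diffeomorphisms]{A direct construction of invariant volume forms for groups of circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monclair proved that a smooth action on the circle preserves a volume form on the space of pairs of distinct points as soon as it is conjugate to a convex cocompact Fuchsian action by a homeomorphism that is smooth along the limit set. We give a short proof, in which the logarithm of the density is one explicit series over a free group and one estimate gives $C^\infty$ regularity. We then prove the accompanying rigidity results for non elementary groups without the convergence group theorem.
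\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It is classical that $\PSL(2,\R)$, acting diagonally on $\Cyl=\Ss^1\times\Ss^1\setminus\Delta$, preserves the Liouville form
$$\omega_0=\frac{dx\wedge dy}{|x-y|^2}.$$
Here $\Ss^1=\R/2\pi\Z$, and $|x-y|$ stands for the chordal distance $|e^{ix}-e^{iy}|$. Let $\Diff(\Ss^1)$ be the group of orientation preserving $C^\infty$ diffeomorphisms. Following Monclair \cite{M}, call a representation $\rho:\Gamma\to\Diff(\Ss^1)$ \textbf{area-preserving} if some smooth volume form on $\Cyl$ is invariant under its diagonal action, and \textbf{differentially Fuchsian} if a diffeomorphism conjugates it into $\PSL(2,\R)$.

The second property implies the first. Monclair observed that the first gives a topological conjugacy, as a quick consequence of the convergence group theorem of Gabai and Casson--Jungreis \cite{Ga,CJ}; we neither use nor reprove this. The body of \cite{M} asks whether the conjugacy can be made differentiable. Our purpose is to simplify the proof of its main construction, which shows that it cannot in general, even for non elementary groups. Statements of \cite{M} are numbered as in the arXiv version.

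\subsection{The exceptional minimal set case}

An action on the circle without finite orbits has a unique minimal closed invariant set, its \textbf{limit set}, which is the circle or a Cantor set. A representation in $\PSL(2,\R)$ is \textbf{convex cocompact} if its image is discrete, finitely generated and has no parabolic element.

\begin{defi}
Let $\rho_0:\Gamma\to\Diff(\Ss^1)$ have no finite orbit, and let $L$ be its limit set. A representation $\rho:\Gamma\to\Diff(\Ss^1)$ is $L$-differentially conjugate to $\rho_0$ if $\rho=h\rho_0h^{-1}$ for a homeomorphism $h$ of $\Ss^1$ that agrees on $L$ with a smooth diffeomorphism.
\end{defi}

\begin{theo}[{\cite[Theorems 1.4 and 1.11]{M}}]\label{main}
Let $\rho:\Gamma\to\Diff(\Ss^1)$ be $L$-differentially conjugate to a convex cocompact representation $\rho_0:\Gamma\to\PSL(2,\R)$. Then $\rho$ preserves a $C^\infty$ volume form on $\Cyl$.
\end{theo}

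Such a representation need not be differentially Fuchsian \cite[\S7.4]{M}.

The only earlier proof that we know is the original one \cite[\S\S6--7]{M}. It attaches to $\rho$ a hyperbolic flow on a $3$-manifold, solves a cohomological equation on the stable and unstable sets of this flow, and returns to $\Cyl$. The solution is extended to a strip over each gap of $L$, and the regularity where the strips accumulate is then checked one derivative at a time. This is carried out up to order two, and the higher orders are indicated.

We use no flow and no extension procedure. The invariant form will be $e^\sigma\omega_0$, with
$$\sigma=\sum_{n\ge1}\ \sum_{s_n\cdots s_1\text{ reduced}}u_{s_n}\circ\rho(s_{n-1}\cdots s_1),$$
where the $s_i$ are generators of a Schottky group or their inverses, and the $u_s$ are finitely many smooth functions on the torus $\T^2=\Ss^1\times\Ss^1$. Invariance is a reindexing of the sum. Smoothness holds because on compact subsets of $\Cyl$ the terms decay faster than any exponential, in every $C^k$ norm. The only results that we quote are Selberg's Lemma and the description of Fuchsian Schottky groups by intervals.

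The cohomological formulation comes from \cite{M}, as does the idea of playing vanishing on $L$ against the exponential growth of derivatives. Splitting a flat function into two pieces, one summed along forward orbits and the other along backward orbits, is the usual method near a single saddle point, in the line of Sternberg's theorem (see \cite{St,BLW}). Our contribution is to carry out this splitting on every edge of the Cayley tree at once. The resulting cancellation is the familiar one behind the standard cocycle of a group acting on a tree.

\subsection{The rigid cases}

Theorem \ref{main} is the counterpart of the following rigidity statement, of which we also give an elementary proof.

\begin{theo}[{see \cite[Theorem 1.2]{M}}]\label{rigid}
An area-preserving representation $\rho:\Gamma\to\Diff(\Ss^1)$ is differentially Fuchsian in each of the following cases:
\begin{enumerate}
\item all orbits on $\Ss^1$ are dense;
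\item $\rho$ acts by analytic diffeomorphisms and has no finite orbit;
\item $\Gamma=\Z$ and $\rho(1)$ has no fixed point.
\end{enumerate}
\end{theo}

Case (1) is the topologically transitive case, in the sense of \cite[\S5.1]{M}. In case (2), the proof in \cite{M} uses an analytic volume form, whereas a smooth one suffices here. One further case is listed in the arXiv version of \cite{M}, that of an analytic diffeomorphism with exactly two fixed points. We will see in \S\ref{subsec:example} that it has to be removed.

\subsection{Structure of the paper}

Section \ref{sec:tools} reduces Theorem \ref{main} to Schottky groups, and section \ref{sec:series} constructs the form. Section \ref{sec:rigidity}, which is independent of the other two, deals with Theorem \ref{rigid}.

\section{Tools for the convex cocompact case}\label{sec:tools}

\subsection{Reduction to Schottky groups}\label{subsec:reduction}

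Let $\rho=h\rho_0h^{-1}$ be as in Theorem \ref{main}. After conjugating $\rho$ by a diffeomorphism, we may assume that $h$ is the identity on $L$. If $L=\Ss^1$, then $\rho=\rho_0$ preserves $\omega_0$, so assume that $L$ is a Cantor set. The two representations have the same kernel, and we may take them to be faithful.

By Selberg's Lemma \cite{Se}, the finitely generated linear group $\Gamma$ has a torsion free subgroup $F$ of finite index. Its limit set is still $L$. If $\rho(F)$ preserves a volume form $\omega$ and $\Gamma=\bigsqcup_iF\gamma_i$, then $\sum_i\rho(\gamma_i)^*\omega$ is a volume form preserved by $\rho(\Gamma)$. So it is enough to treat $F$.

From now on we write $\gamma$ for $\rho(\gamma)$ and $\bar\gamma$ for $\rho_0(\gamma)$, and use the same letter for a circle map and for its diagonal action on $\T^2$. The maps $\gamma$ and $\bar\gamma$ agree on $L$. So do their derivatives, since $L$ has no isolated point.

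A torsion free convex cocompact subgroup of $\PSL(2,\R)$ whose limit set is a Cantor set is a classical Schottky group \cite[\S2, Theorem 1]{Bu}. Explicitly, $F$ is free of finite rank, and if $\Gen$ consists of a suitable basis and its inverses, there are disjoint closed intervals $J_s\subset\Ss^1$, $s\in\Gen$, such that
$$\bar s\,(\Ss^1\setminus J_{s^{-1}})=\operatorname{int}J_s.$$
For a reduced word $w=s_1\cdots s_n$, of length $|w|=n\geq 1$, set
$$J_w=\bar s_1\cdots\bar s_{n-1}(J_{s_n}),\qquad I_w=h(J_w)=s_1\cdots s_{n-1}(I_{s_n}).$$
We have $J_{ws}\subset\operatorname{int}J_w$ when $ws$ is reduced, and $L=\bigcap_n\bigcup_{|w|=n}J_w$. Thus $L$ is the disjoint union of the Cantor sets $L_s=L\cap J_s=L\cap I_s$, and $I_w$ meets $L_{s_1}$.

\subsection{Contraction of intervals}

\begin{lemma}\label{contraction}
There are $C>0$ and $\lambda\in(0,1)$ such that every $I_w$ has length at most $C\lambda^{|w|}$.
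\end{lemma}

\begin{proof}
We may measure lengths with any Riemannian metric on $\Ss^1$. The Hilbert metric of an interval $(a,b)$ is $\big(\frac1{x-a}+\frac1{b-x}\big)|dx|$ in a projective chart. It is natural under homographies, and it strictly decreases when the interval is enlarged. Let $Y=\bigcup_{|w|=2}J_w$, and choose a metric on $\Ss^1$ that agrees on each $Y\cap J_t$ with the Hilbert metric of $\operatorname{int}J_t$.

For $t\ne s^{-1}$, the homography $\bar s$ sends $J_t$ onto $J_{st}\subset Y\cap\operatorname{int}J_s$. By compactness, there is $\lambda<1$ such that $\|D\bar s\|<\lambda$ on $Y\setminus J_{s^{-1}}$ for all $s\in\Gen$. Hence the length of $J_w$ tends to $0$ as $|w|\to\infty$. The same holds for $I_w$, because $h$ is uniformly continuous.

Since $Ds=D\bar s$ on $L$, we have $\|Ds\|<\lambda$ on a neighbourhood of $L\setminus L_{s^{-1}}$. If $sw$ is reduced, then $I_w$ meets $L\setminus L_{s^{-1}}$, so it lies in this neighbourhood once $|w|$ is large enough. In that case $I_{sw}=s(I_w)$ is at most $\lambda$ times as long as $I_w$, and the lemma follows.
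\end{proof}

\section{The invariant volume form}\label{sec:series}

\subsection{Splitting the cocycle}

For $f\in\Diff(\Ss^1)$, we have $f^*\omega_0=e^{c_f}\omega_0$, where
$$c_f(x,y)=\log\frac{f'(x)f'(y)\,|x-y|^2}{|f(x)-f(y)|^2}.$$
The difference quotient $|f(x)-f(y)|/|x-y|$ extends to a smooth positive function across the diagonal, so $c_f\in C^\infty(\T^2)$. The form $e^\sigma\omega_0$ is invariant under $F$ if and only if
\begin{equation}\label{cohom}
\sigma-\sigma\circ s=c_s\qquad\text{for every $s$ in the basis of $F$.}
\end{equation}

For $A\subset\Ss^1$, write $X(A)=(A\times\Ss^1)\cup(\Ss^1\times A)$.

\begin{lemma}\label{splitting}
There are functions $u_s\in C^\infty(\T^2)$, $s\in\Gen$, such that $u_s$ vanishes to infinite order on $X(L\setminus L_{s^{-1}})$, and
$$c_s=u_s-u_{s^{-1}}\circ s\qquad\text{for every $s$ in the basis of $F$.}$$
\end{lemma}

\begin{proof}
Fix $s$ in the basis, and set $A=L\setminus L_{s^{-1}}$ and $B=L_{s^{-1}}$. The diffeomorphism $\p=\bar s^{-1}s$ satisfies $c_\p=c_s$, and it fixes each point of $L$ with derivative $1$. We look for a smooth function $u$ such that
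$$u=0\ \text{ on }X(A),\qquad u=c_\p\ \text{ on }X(B).$$
These conditions are preserved under gluing by a partition of unity, so it is enough to meet them near each point of $\T^2$. Away from $X(B)$ take $u=0$, and away from $X(A)$ take $u=c_\p$. The remaining points are those of $A\times B$ and $B\times A$, which lie off the diagonal. Near a point of $A\times B$, the sets $X(A)$ and $X(B)$ are given by $x\in A$ and by $y\in B$ respectively, and we take
$$u(x,y)=\log\frac{\p'(x)\,|x-y|^2}{|\p(x)-y|^2}.$$
This is indeed $0$ when $x\in L$, and it is $c_\p(x,y)$ when $y\in L$. Near a point of $B\times A$, exchange $x$ and $y$.

Set $u_s=u$ and $u_{s^{-1}}=(u-c_s)\circ s^{-1}$. The latter vanishes on $X(L\setminus L_s)$, since $s^{-1}(L\setminus L_s)\subset B$.

Finally, let $Z\subset\Ss^1$ be a Cantor set. Every point of $X(Z)$ is accumulated by $X(Z)$ both horizontally and vertically. So if a smooth function vanishes on $X(Z)$, its two partial derivatives do too, and by induction it vanishes there to infinite order.
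\end{proof}

\subsection{Summing over the group}

Write each $w\in F\setminus\{1\}$ as a reduced product $w=sv$ with $s\in\Gen$, and set
$$\sigma_w=u_s\circ v\in C^\infty(\T^2).$$

\begin{prop}\label{convergence}
For every compact set $E\subset\Cyl$ and every $k\ge0$, we have $\sum_{w\ne1}\|\sigma_w\|_{C^k(E)}<\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{contraction}, there is $m\geq1$ such that no interval $I_w$ with $|w|=m$ contains both coordinates of a point of $E$. Let $w=sv$ be reduced, with $v=s_n\cdots s_1$ and $n\ge m$, and let $p=(x,y)\in E$.

One coordinate of $p$, say $x$, lies outside $I_{s_1^{-1}\cdots s_m^{-1}}$. This means that $s_{m-1}\cdots s_1(x)\notin I_{s_m^{-1}}$. It follows that $s_m\cdots s_1(x)\in I_{s_m}$, and then that
$$v(x)\in I_{s_n\cdots s_m}.$$
This interval meets $L_{s_n}$, which is contained in $L\setminus L_{s^{-1}}$. By Lemma \ref{contraction},
\begin{equation}\label{close}
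\operatorname{dist}\big(v(p),X(L\setminus L_{s^{-1}})\big)\le C\lambda^{n-m}.
\end{equation}

For $u\in C^\infty(\T^2)$ and $q\in\T^2$, let $|u|_k(q)=\max_{i+j\le k}|\partial_x^i\partial_y^ju(q)|$. The chain rule gives a constant $M$, depending only on $k$ and $\rho$, such that $|u\circ t|_k(q)\le M\,|u|_k(t(q))$ for all $u$, $q$ and $t\in\Gen$. Apply this $n$ times, then use \eqref{close} and Taylor's formula at a nearest point of $X(L\setminus L_{s^{-1}})$, where $u_s$ vanishes to infinite order. For every $N$ we obtain
$$|\sigma_w|_k(p)\le M^n\,|u_s|_k(v(p))\le C'M^n\lambda^{Nn},$$
with $C'$ independent of $w$ and of $p\in E$. There are at most $(\#\Gen)^{n+1}$ words of length $n+1$, so it suffices to choose $N$ with $(\#\Gen)M\lambda^N<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{convergence}, $\sigma=\sum_{w\ne1}\sigma_w$ is a smooth function on $\Cyl$, and the sum can be rearranged freely. Let $s$ be in the basis of $F$. If $w\notin\{1,s^{-1}\}$, then the reduced forms of $w$ and $ws$ begin with the same letter, so $\sigma_w\circ s=\sigma_{ws}$. As $w$ runs over $F\setminus\{1,s^{-1}\}$, the product $ws$ runs over $F\setminus\{1,s\}$. All terms but two therefore cancel in
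$$\sigma-\sigma\circ s=\sigma_s-\sigma_{s^{-1}}\circ s=u_s-u_{s^{-1}}\circ s=c_s.$$
This is \eqref{cohom}. So $F$ preserves the smooth volume form $e^\sigma\omega_0$, which is enough by \S\ref{subsec:reduction}.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

In this section, $G=\rho(\Gamma)$ preserves a form $\omega(x,y)\,dx\wedge dy$, with $\omega$ smooth and positive:
\begin{equation}\label{inv}
\omega(g(x),g(y))\,g'(x)g'(y)=\omega(x,y)\qquad\text{for all }g\in G.
\end{equation}
As in \cite{M}, the curvature leads to an invariant projective structure. We replace the convergence group theorem by Lemma \ref{dichotomy}, and the local geometry of Lorentz surfaces by the identity \eqref{liouville}.

\subsection{A dichotomy}\label{subsec:dichotomy}

We first recall an argument from \cite[\S3.1]{M}. Suppose that $G$ is abelian and contains an element $f$ without fixed points. By \eqref{inv}, $G$ preserves the metric $\omega(x,f(x))f'(x)\,dx^2$, so it acts by rotations in the arc length coordinate. This settles case (3) of Theorem \ref{rigid}.

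The next lemma is a form of the convergence property; compare \cite[Proposition 1.1]{N} and \cite[\S2]{M}.

\begin{lemma}\label{dichotomy}
Assume that $G$ has no finite orbit. Either $G$ is smoothly conjugate to a group of rotations, or there are points $a\ne b$ and elements $g_n\in G$ such that $g_n\to b$ locally uniformly on $\Ss^1\setminus\{a\}$.
\end{lemma}

\begin{proof}
If the derivatives of the elements of $G$ are uniformly bounded, then $G$ has compact closure in $\Homeo(\Ss^1)$. Averaging the Lebesgue measure gives a topological conjugacy with a group of rotations, and the argument above applies.

Otherwise, choose $g_n\in G$ with $\max g_n'\to\infty$. By Helly's selection theorem, we may assume that lifts of the $g_n$ converge pointwise to a non decreasing map $g_\infty:\R\to\R$, which commutes with $x\mapsto x+2\pi$.

Suppose that $g_\infty(x_1),g_\infty(x_2),g_\infty(x_3)$ are distinct modulo $2\pi$. By \eqref{inv}, the products $g_n'(x_i)g_n'(x_j)$, $i\neq j$, have positive limits, hence so does each $g_n'(x_i)$. For a small fixed $\delta>0$, and for all $x$ and $n$, at most one index $i$ has $|x-x_i|<\delta$, and at most one has $|g_n(x)-g_n(x_i)|<\delta$. Applying \eqref{inv} with $y=x_i$ for a remaining index bounds $g_n'(x)$ uniformly, a contradiction.

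So $g_\infty$ takes at most two values modulo $2\pi$. It cannot take two different ones on non trivial intervals, since the images of a rectangle of positive area would then shrink to a point of $\Cyl$. Hence $g_\infty$ is a constant $b$ on some interval $(a,a+2\pi)$, where the convergence is locally uniform by monotonicity. If $a=b$ in $\Ss^1$, replace $g_n$ by $fg_n$, where $f\in G$ moves $a$.
\end{proof}

\subsection{Curvature and projective structures}

\begin{proof}[Proof of Theorem \ref{rigid} in cases (1) and (2)]
Let $L$ be the limit set of $G$. We may assume that the second alternative of Lemma \ref{dichotomy} holds. If $U$ is a small closed interval centred at $a$ and $n$ is large, then $g_n^{-1}$ maps $U$ into its interior, and $g_n$ does the same for $\overline{\Ss^1\setminus U}$. So $g_n$ is a non trivial element with at least two fixed points, and it has a fixed point $a_n$ with $a_n\to a$.

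\smallskip\noindent\emph{The curvature.} Set $\ell=\log\omega$ and $K=\ell_{xy}/\omega$. By \eqref{inv}, $K$ is $G$-invariant. For $y\ne a$ we get
$$K(a,y)=\lim K(a_n,y)=\lim K(a_n,g_n(y))=K(a,b),$$
and likewise $K(y,a)=K(b,a)$. The set of points $x$ for which $K(x,\cdot)$ and $K(\cdot,x)$ are both constant is therefore non empty. It is closed and invariant, so it contains $L$. Thus $K$ is constant on $X(L)\setminus\Delta$. Since $L$ has no isolated point, $\partial_xK(x,y)=0$ whenever $x\in L$.

Let $t_y:\Ss^1\setminus\{y\}\to\R$ be a primitive of $\omega(\cdot,y)$. It is injective, and its Schwarzian derivative is $Q(\cdot,y)$, where $Q=\ell_{xx}-\frac12\ell_x^2$. As in the classical integration of Liouville's equation,
\begin{equation}\label{liouville}
\partial_yQ=\ell_{xxy}-\ell_x\ell_{xy}=\omega\,\partial_xK.
\end{equation}
So for $x\in L$, the number $q(x)=Q(x,y)$ does not depend on $y$. By \eqref{inv}, $t_{g(y)}\circ g$ is an affine function of $t_y$. Taking Schwarzian derivatives gives, on $L$,
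\begin{equation}\label{proj}
(q\circ g)\,(g')^2+S(g)=q\qquad\text{for all }g\in G.
\end{equation}

\smallskip\noindent\emph{Extension to the circle.} We claim that $q$ extends to a smooth solution of \eqref{proj} on $\Ss^1$, equal to $S(t_y)$ on $\Ss^1\setminus\{y\}$ for some $y$. In case (1) this is clear, as $L=\Ss^1$.

In case (2), take a non trivial $g\in G$ with two fixed points $y$ and $z$, and normalize $t_y(z)=0$. Then $t_y\circ g=\mu t_y$, with $\mu>0$ and $\mu\ne1$. At a hyperbolic fixed point, a $C^1$ linearizing coordinate is unique up to a scalar, and by Koenigs' theorem an analytic germ has an analytic one. So $t_y$ is analytic near $z$, and by iterating $g$ it is analytic on $\Ss^1\setminus\{y\}$. The same then holds at every point of the orbit of $y$.

The closure of this orbit contains $L$, so the orbit has two points $y_1,y_2$ such that both components of $\Ss^1\setminus\{y_1,y_2\}$ meet $L$. On each component, the analytic functions $Q(\cdot,y_1)$ and $Q(\cdot,y_2)$ agree along $L$, hence everywhere. Together they define an analytic extension of $q$ to $\Ss^1$, and \eqref{proj} persists by analyticity. This proves the claim.

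\smallskip\noindent\emph{The conjugacy} (compare \cite[Lemma 5.1]{Gh}). Let $D:\R\to\RP$ be an orientation preserving local diffeomorphism with $S(D)=q$. We have $D(x+2\pi)=T(D(x))$ for some $T\in\PSL(2,\R)$. By \eqref{proj}, each lift $\tilde g$ of an element of $G$ satisfies $D\circ\tilde g=M_{\tilde g}\circ D$, where $M_{\tilde g}\in\PSL(2,\R)$ commutes with $T$.

If $T$ is trivial, then $D$ induces a covering $\Ss^1\to\RP$. On $\Ss^1\setminus\{y\}$ it is a homography composed with $t_y$, hence injective. So it is a diffeomorphism, and it conjugates $G$ into $\PSL(2,\R)$.

Otherwise the centralizer of $T$ is a one parameter group. Its generator, pulled back by $D$, gives a $G$-invariant vector field on $\Ss^1$ with finitely many zeros. Since $G$ has no finite orbit, there is no zero, and $G$ acts by rotations in the time coordinate of this field.
\end{proof}

\subsection{An analytic example with two fixed points}\label{subsec:example}

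The following example shows that \cite[Theorem 1.8]{M} does not hold as stated. It rests on the fact that a vector field on the circle has a global invariant besides its eigenvalues \cite{Hi}.

Fix $0<\e<1$, and let $f$ be the time one map of $\frac{\sin x}{1+\e\sin x}\,\partial_x$. It is analytic, and its only fixed points are $0$ and $\pi$. The map $P(x)=e^{\e x}\tan(x/2)$ is an analytic local diffeomorphism $\R\to\RP$. If $\tilde f$ is the lift fixing $0$, then
$$P\circ\tilde f=e\cdot P,\qquad P(x+2\pi)=e^{2\pi\e}P(x).$$
The form $dp\wedge dq/(p^2+q^2)$ is an analytic volume form on the complement of $(0,0)$ and $(\infty,\infty)$ in $\RP\times\RP$, and it is invariant under homotheties. On the strip $\{x<y<x+2\pi\}$, the map $P\times P$ avoids these two points. The pull-back therefore descends to an $f$-invariant analytic volume form on $\Cyl$.

The linearizing coordinates of $f$ at its fixed points are, up to scalars, $P$ on $(-\pi,\pi)$ and $1/P$ on $(0,2\pi)$. Their product equals $1$ on one component of $\Ss^1\setminus\{0,\pi\}$ and $e^{-2\pi\e}$ on the other. For a hyperbolic homography, this product is the same constant on both components. Hence $f$ is not $C^1$ conjugate to an element of $\PSL(2,\R)$.

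\end{document}
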